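\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pv}{p.v.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[An elementary $L^2$ estimate for the maximal Riesz transform]{An elementary proof of the dimension-free $L^2$ estimate for the maximal Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every dimension the $L^2(\R^d)$ norm of the maximal truncated Riesz transform is at most twice that of the Riesz transform. This gives a short proof of a theorem of Kucharski and Wr\'obel, with a smaller constant. The argument consists of a pointwise inequality between kernels, obtained by integrating by parts, and the Cauchy--Schwarz inequality. It uses no special functions, no square functions and no other maximal theorem.
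\end{abstract}

\maketitle

\section{Introduction}

Let $d\geqslant 1$ and $j=1,\ldots,d$. For $f\in L^2(\R^d)$ and $t>0$ the truncated Riesz transform is
\[
R_j^tf(x)=c_d\int_{\abs{y}>t}\frac{y_j}{\abs{y}^{d+1}}\,f(x-y)\,dy,
\qquad c_d=\frac{\Gamma(\frac{d+1}{2})}{\pi^{\frac{d+1}{2}}}.
\]
Its limit as $t\to0^+$ is the Riesz transform $R_jf$, which satisfies
\begin{equation}\label{eq:symbol}
\widehat{R_jf}(\xi)=-i\frac{\xi_j}{\abs{\xi}}\widehat f(\xi).
\end{equation}
The study of these operators as $d\to\infty$ goes back to Stein \cite{St83}, who bounded the vector $(R_1f,\ldots,R_df)$ on $L^p(\R^d)$, $1<p<\infty$, uniformly in $d$.

Our subject is the maximal truncated Riesz transform
\[
R_j^*f(x)=\sup_{t>0}\abs{R_j^tf(x)}.
\]
Mateu and Verdera \cite{MV} discovered that it is controlled by $R_jf$ alone:
\begin{equation}\label{eq:MV}
\norm{R_j^*f}_{L^p(\R^d)}\leqslant C_{p,d}\norm{R_jf}_{L^p(\R^d)},\qquad 1<p<\infty.
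\end{equation}
The main result of Kucharski and Wr\'obel \cite[Theorem 1.1]{KW} is that one may take $C_{2,d}=2\cdot10^8$ for all $d$. They write $R_j^t=M^tR_j$, where $M^t$ is a radial multiplier operator, and bound $\sup_t\abs{M^tf}$ by means of Bessel function estimates and Littlewood--Paley theory.

Several other proofs have been found since. Liu, Melentijevi\'c and Zhu \cite{LMZ} expressed the kernel of $M^t$ through hypergeometric functions and saw from the formula that it is positive. Combining this with a maximal inequality of Auscher and Carro \cite{AC} and a square function estimate, they obtained $C_{2,d}=2+1/\sqrt2$ for $d\geqslant2$; a separate argument gave $C_{2,1}=15/4$. Kucharski, Wr\'obel and Zienkiewicz \cite{KWZ} used the method of rotations to remove the dependence on $d$ for all $1<p<\infty$ and for Riesz transforms of any order. A shorter proof of that result, by Kucharski and Kwa\'snicki \cite{KK}, rests on the hypergeometric formulas of \cite{KKW} and on Stein's maximal theorem for generalized spherical means. Cao, Liu, Si and Yan \cite{CLSY} also pass through the spherical maximal operator.

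We give a direct proof for $p=2$ that needs none of these tools.

\begin{theorem}\label{thm:main}
Let $d\geqslant1$ and $j=1,\ldots,d$. Then
\[
\norm{R_j^*f}_{L^2(\R^d)}\leqslant 2\,\norm{R_jf}_{L^2(\R^d)},\qquad f\in L^2(\R^d).
\]
\end{theorem}

\begin{remark}
All dimensions are treated together, and \eqref{eq:MV} is not used. We do not claim that the constant $2$ is optimal. The argument extends to $p>2$ (see Remark \ref{rem:p}), but it does not cover $p<2$ or transforms of higher order.
\end{remark}

Squaring, summing over $j$ and using \eqref{eq:symbol}, we get the vector-valued form of the estimate.

\begin{corollary}
All $f\in L^2(\R^d)$ satisfy
\[
\bigg\lVert\Big(\sum_{j=1}^d\abs{R_j^*f}^2\Big)^{1/2}\bigg\rVert_{L^2(\R^d)}\leqslant2\,\norm{f}_{L^2(\R^d)}.
\]
\end{corollary}

Let us outline the proof. As in \cite{KW}, it starts from the factorization $R_j^t=M^tR_j$, which we reprove in a few lines following \cite[Section 2]{MV}. The kernel $\vp_t$ of $M^t$ is never computed. Instead we show that
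\begin{equation}\label{eq:key}
\vp_t\geqslant0\qquad\text{and}\qquad \vp_t*\vp_s\leqslant\vp_t+\vp_s\qquad\text{a.e., for all } s,t>0.
\end{equation}
The first inequality is due to \cite{LMZ}, and here it comes as a by-product. The second appears to be new. Both are proved by checking the sign of an integrand, so there is no constant to track as $d$ grows.

Theorem \ref{thm:main} follows from \eqref{eq:key} by the $TT^*$ argument for linearized maximal operators. This argument is classical. It originates with Kolmogorov, Seliverstov and Plessner; see \cite{St61} for its use in ergodic theory and \cite{Tao} for the Hardy--Littlewood maximal function.

\section{Notation and preliminaries}

The norm of $L^p=L^p(\R^d)$ is written $\norm{\cdot}_p$, and $\ip{\cdot}{\cdot}$ is the inner product of $L^2$. We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. Surface measure on the unit sphere $S^{d-1}$ is denoted by $d\theta$; for $d=1$ it is the counting measure. Sums over $k$ run from $1$ to $d$.

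Consider the vector fields
\[
K(x)=c_d\frac{x}{\abs{x}^{d+1}},\qquad K^t(x)=K(x)\chi_{\abs{x}>t}(x),
\]
with components $K_j$ and $K_j^t$, so that $R_j^tf=K_j^t*f$. The function $K_j^t$ is real, odd and square integrable. As an element of $L^2$ it depends continuously on $t$ and tends to $0$ as $t\to\infty$.

We quote only the basic $L^2$ theory of the Riesz transforms \cite[Chapter II, \S4 and Chapter III, \S1]{St70}: each $R_j^t$ is a bounded Fourier multiplier operator on $L^2$, one has $R_j^tf\to R_jf$ in $L^2$ as $t\to0^+$, and \eqref{eq:symbol} holds. For $u,v\in L^2$ the convolution $u*v$ is a continuous function, namely the inverse Fourier transform of $\widehat u\,\widehat v$. Hence \eqref{eq:symbol} gives
\begin{equation}\label{eq:alg}
\sum_k R_k^2=-I\qquad\text{and}\qquad (R_ju)*v=u*(R_jv).
\end{equation}

Finally, let $L_j^t=R_j-R_j^t$ be the local part of the Riesz transform. For $\psi\in C_c^\infty(\R^d)$ we have
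\[
L_j^t\psi(x)=\pv\int_{\abs{y}<t}K_j(y)\,\psi(x-y)\,dy.
\]
This is a convolution with a compactly supported distribution, so $L_j^t$ preserves $C_c^\infty(\R^d)$ and commutes with derivatives.

\section{The factorization and kernel inequalities}

For $t>0$ and $g\in L^2$ put
\[
\vp_t=-\sum_k R_kK_k^t,\qquad M^tg=\vp_t*g,\qquad M^*g=\sup_{t>0}\abs{M^tg}.
\]
The function $\vp_t\in L^2$ is real and even, and its Fourier transform is bounded. Thus $M^t$ is a bounded self-adjoint multiplier operator on $L^2$. Like $K_j^t$, the function $\vp_t$ depends continuously on $t$ in $L^2$ and tends to $0$ as $t\to\infty$. In particular $M^tg(x)$ is continuous in $t$ for every $x$.

\begin{lemma}[\cite{MV,KW}]\label{lem:fact}
We have $R_j\vp_t=K_j^t$. Consequently, $R_j^tf=M^t(R_jf)$ for $f\in L^2$.
\end{lemma}

\begin{proof}
The field $K^t$ is the gradient of the Lipschitz function $c_d\int_t^{\max(t,\abs{x})}r^{-d}\,dr$. Therefore $\partial_jK_k^t=\partial_kK_j^t$ as distributions, which by \eqref{eq:symbol} means that $R_jK_k^t=R_kK_j^t$. Now \eqref{eq:alg} yields
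\[
R_j\vp_t=-\sum_k R_kR_jK_k^t=-\sum_k R_k^2K_j^t=K_j^t,
\]
and then $K_j^t*f=\vp_t*R_jf$.
\end{proof}

Since $R_j^*f=M^*(R_jf)$, Theorem \ref{thm:main} is a consequence of the next statement.

\begin{theorem}\label{thm:M}
The inequality $\norm{M^*g}_2\leqslant2\norm{g}_2$ holds for all $g\in L^2$.
\end{theorem}

In the rest of this section we establish \eqref{eq:key}, first inside and then outside the ball of radius $t$. In both lemmas $s,t>0$ are arbitrary.

\begin{lemma}\label{lem:in}
Almost everywhere in $\{\abs{x}<t\}$ we have $0\leqslant\vp_t*\vp_s\leqslant\vp_t$.
\end{lemma}

\begin{proof}
By \eqref{eq:alg} and Lemma \ref{lem:fact},
\[
\vp_t*\vp_s=-\sum_k K_k^t*R_k\vp_s=-\sum_k K_k^t*K_k^s=-\sum_k R_k^sK_k^t.
\]
The last expression shows that $\vp_t*\vp_s\to\vp_t$ in $L^2$ as $s\to0^+$. The one before it reads
\[
\vp_t*\vp_s(x)=c_d^2\int_{\abs{z}>t,\ \abs{z-x}>s}\frac{z\cdot(z-x)}{\abs{z}^{d+1}\abs{z-x}^{d+1}}\,dz.
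\]
If $\abs{x}<t<\abs{z}$, then $z\cdot(z-x)>0$. So for $\abs{x}<t$ the integral is non-negative and increases as $s$ decreases. Its pointwise limit must agree a.e.\ with the $L^2$ limit $\vp_t$.
\end{proof}

\begin{lemma}\label{lem:out}
Almost everywhere in $\{\abs{x}>t\}$ we have $\vp_t*\vp_s\leqslant\vp_t+\vp_s$ and $\vp_t\geqslant0$.
\end{lemma}

\begin{proof}
Let $D=\vp_t+\vp_s-\vp_t*\vp_s$, which is an even function in $L^2$. Take a non-negative $\psi\in C_c^\infty(\R^d)$ supported in $\{\abs{x}>t\}$, and let $V$ be the smooth vector field with components $V_k=L_k^s\psi$. Lemma \ref{lem:fact} says that $L_k^t=(I-M^t)R_k$, so by \eqref{eq:alg}
\[
\sum_k L_k^tV_k=-(I-M^t)(I-M^s)\psi=D*\psi-\psi.
\]
Both sides are continuous, and we evaluate them at the origin, where $\psi$ vanishes. On the sphere $\abs{z}=r$ the field $K$ equals $c_dr^{-d}$ times the outer unit normal. The divergence theorem therefore gives
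\begin{equation}\label{eq:flux}
\int_{\R^d}D\psi=-\pv\int_{\abs{z}<t}K(z)\cdot V(z)\,dz
=-c_d\int_0^t r^{-d}\int_{\abs{z}<r}\dv V(z)\,dz\,dr.
\end{equation}
If $\abs{z}<t$, then $\psi$ vanishes near $z$. Passing to polar coordinates and integrating by parts in the radius, we find that
\begin{align*}
\dv V(z)=\sum_k L_k^s(\partial_k\psi)(z)
&=c_d\int_{S^{d-1}}\int_0^s\theta\cdot\nabla\psi(z-r\theta)\,\frac{dr}{r}\,d\theta\\
&=-c_d\int_{S^{d-1}}\bigg(\frac{\psi(z-s\theta)}{s}+\int_0^s\frac{\psi(z-r\theta)}{r^2}\,dr\bigg)d\theta\leqslant0.
\end{align*}
Hence \eqref{eq:flux} is non-negative for every such $\psi$, that is, $D\geqslant0$ a.e.\ in $\{\abs{x}>t\}$. This is the first claim. The second follows on letting $s\to\infty$, because then $\vp_s\to0$ and $D\to\vp_t$ in $L^2$.
\end{proof}

The two lemmas together show that $\vp_t\geqslant0$ a.e.\ in $\R^d$ for every $t>0$. In particular $\vp_s\geqslant0$, so the bound $\vp_t*\vp_s\leqslant\vp_t+\vp_s$ holds inside the ball as well as outside it. This proves \eqref{eq:key}.

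\section{Proof of Theorem \ref{thm:M}}

Since $\vp_t\geqslant0$, we may assume that $g\geqslant0$. By continuity in $t$ and monotone convergence it is enough to estimate
\[
G=\max_{1\leqslant n\leqslant N}M^{t_n}g\in L^2
\]
for arbitrary $t_1,\ldots,t_N>0$. Partition $\R^d$ into measurable sets $E_1,\ldots,E_N$ such that $G=M^{t_n}g$ on $E_n$, and define
\[
G_n=G\chi_{E_n}\geqslant0,\qquad H=\sum_n M^{t_n}G_n\in L^2.
\]
Self-adjointness and \eqref{eq:key} give
\begin{align*}
\norm{H}_2^2=\sum_{m,n}\ip{M^{t_m}M^{t_n}G_n}{G_m}
&\leqslant\sum_{m,n}\Big(\ip{M^{t_n}G_n}{G_m}+\ip{G_n}{M^{t_m}G_m}\Big)\\
&=2\ip{H}{G}\leqslant2\norm{H}_2\norm{G}_2.
\end{align*}
Thus $\norm{H}_2\leqslant2\norm{G}_2$, and so
\[
\norm{G}_2^2=\sum_n\ip{M^{t_n}g}{G_n}=\ip{g}{H}\leqslant2\norm{g}_2\norm{G}_2.
\]
It follows that $\norm{G}_2\leqslant2\norm{g}_2$, which proves Theorems \ref{thm:M} and \ref{thm:main}. \qed

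\begin{remark}\label{rem:p}
Interpolating as in \cite{LMZ}, one obtains $\norm{R_j^*f}_p\leqslant2^{2/p}\norm{R_jf}_p$ for Schwartz functions $f$ and $2\leqslant p<\infty$. Indeed, $\vp_t$ is non-negative and $\widehat{\vp_t}$ is bounded, so testing against wide Gaussians shows that $\vp_t\in L^1$. Since $\vp_t=t^{-d}\vp_1(\cdot/t)$ and $\vp_t*R_jf\to R_jf$ as $t\to0^+$, its integral equals $1$. For any measurable partition $(E_n)$ the operator $\sum_n\chi_{E_n}M^{t_n}$ therefore has norm at most $1$ on $L^\infty$ and at most $2$ on $L^2$, and the Riesz--Thorin theorem applies.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} P. Auscher, M. J. Carro, \emph{Transference for radial multipliers and dimension free estimates}, Trans. Amer. Math. Soc. 342 (1994), 575--593.

\bibitem{CLSY} M. Cao, H. Liu, Z. Si, H. Yan, \emph{Dimension-free bounds for maximal operators associated to log kernel and applications}, arXiv:2610.32641.

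\bibitem{KK} M. Kucharski, M. Kwa\'snicki, \emph{Shorter proof of dimension-free $L^p$ estimates for maximal Riesz transforms}, arXiv:2609.11537.

\bibitem{KKW} M. Kucharski, M. Kwa\'snicki, B. Wr\'obel, \emph{On the dimension-free control of higher order truncated Riesz transforms by higher order Riesz transforms}, arXiv:2507.17510.

\bibitem{KW} M. Kucharski, B. Wr\'obel, \emph{A dimension-free estimate on $L^2$ for the maximal Riesz transform in terms of the Riesz transform}, Math. Ann. 386 (2023); arXiv:2105.10519.

\bibitem{KWZ} M. Kucharski, B. Wr\'obel, J. Zienkiewicz, \emph{Dimension-free $L^p$ estimates for higher-order maximal Riesz transforms in terms of the Riesz transforms}, Anal. PDE 19 (2026), 627--657.

\bibitem{LMZ} J. Liu, P. Melentijevi\'c, J.-F. Zhu, \emph{$L^p$ norm of truncated Riesz transform and an improved dimension-free $L^p$ estimate for maximal Riesz transform}, Math. Ann. 389 (2024); arXiv:2306.07406.

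\bibitem{MV} J. Mateu, J. Verdera, \emph{$L^p$ and weak $L^1$ estimates for the maximal Riesz transform and the maximal Beurling transform}, Math. Res. Lett. 13 (2006), 957--966.

\bibitem{St61} E. M. Stein, \emph{On the maximal ergodic theorem}, Proc. Nat. Acad. Sci. U.S.A. 47 (1961), 1894--1897.

\bibitem{St70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{St83} E. M. Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. 9 (1983), 71--73.

\bibitem{Tao} T. Tao, \emph{Lecture notes 3 for 247A}, UCLA, 2006, \url{https://www.math.ucla.edu/~tao/247a.1.06f/notes3.pdf}.

\end{thebibliography}

\end{document}
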